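\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,microtype,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
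\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Nmadj}{\widetilde{\mathrm{Nm}}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\coSeg}{\mathrm{coSeg}}
\newcommand{\ulSpan}{\underline{\smash{\mathrm{Span}}}}
\newcommand{\ulFun}{\underline{\mathrm{Fun}}}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}

\title{A short proof of the universality of parametrized spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spans of finite sets form the free semiadditive $\infty$-category on one
object. Cnossen, Lenz, and Linskens extended this to $\infty$-categories
parametrized by an $\infty$-topos, unifying theorems of Harpaz and Nardin.
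We give a short proof of their theorem in its full generality, using no
parametrized category theory beyond the definitions. After unstraightening,
each step of the induction is an ordinary relative Kan extension whose
values are given by single (co)cartesian lifts. The comparison with the
norm map comes down to one pullback square, which also shows that the span
category is semiadditive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an object of a category\footnote{All categories and topoi in
this note are $\infty$-categories and $\infty$-topoi.} with biproducts. A
span of finite sets $A\leftarrow C\to B$ induces a map
$X^{\oplus A}\to X^{\oplus B}$, whose matrix counts the fibers of
$C\to A\times B$. These maps fit together in a unique coherent way, and
$\Span(\Fin)$ is the free semiadditive category on one object. Nardin
\cite{Nar16} proved an analogue for finite $G$-sets. Harpaz \cite{Har20}
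proved one for $m$-finite spaces, where biproducts are replaced by the
ambidexterity of Hopkins and Lurie \cite{HL13}.

\subsection*{Main result}
Cnossen, Lenz, and Linskens \cite{CLL24} found a common generalization. To
a locally inductible subcategory $\Qq$ of a topos $\Bb$ they attach a notion
of $\Qq$-semiadditivity for sheaves of categories on $\Bb$, as well as the
sheaf $\ulSpan(\Qq)\colon B\mapsto\Span(\Qq_{/B})$. The latter has a global
section $\pt$ given by the identity maps. We recall the definitions below.
Our aim is a simpler proof of their Theorem~A.

\begin{introthm}[Corollary~\ref{cor:span-semiadd},
Theorem~\ref{thm:main}]\label{thm:A}
Let $\Qq$ be a locally inductible subcategory of a topos $\Bb$. Then
$\ulSpan(\Qq)$ is $\Qq$-semiadditive, and for any $\Qq$-semiadditive
$\Bb$-category $\Dd$, evaluation at $\pt$ is an equivalence of
$\Bb$-categories
\[
\ulFun^{\Qq\text{-}\times}(\ulSpan(\Qq),\Dd)
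=\ulFun^{\Qq\text{-}\amalg}(\ulSpan(\Qq),\Dd)\iso\Dd.
\]
\end{introthm}

Nothing is assumed to be small, and the maps in $\Qq$ need only be locally
truncated.

\subsection*{Strategy}
We exhaust $\ulSpan(\Qq)$ by subcategories
$\Tt_{-2}\subseteq\Tt_{-1}\subseteq\cdots$. In $\Tt_n$ we allow spans of
$n$-truncated objects in which one leg is $(n-1)$-truncated: the left leg
for even $n$, and the right leg for odd $n$. For finite sets this chain is
\[
\{\pt\}\subseteq\{\pt\to\emptyset\}\subseteq\Fin_*\subseteq\Span(\Fin).
\]
A functor on $\Tt_n$ is called \emph{coSegal} if it turns indexed disjoint
unions into colimits, and \emph{Segal} if it turns them into limits. The
proof has two ingredients.
\begin{enumerate}
\item For a semiadditive target the two conditions agree, because the two
comparison maps compose to the norm (Proposition~\ref{prop:norm}).
\item For even $n$, coSegal functors extend uniquely from $\Tt_{n-1}$ to
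$\Tt_n$. For odd $n$, Segal functors do
(Proposition~\ref{prop:extension}).
\end{enumerate}

\subsection*{Relation to earlier work}
The outline of this argument is inherited. The induction over truncation
levels goes back to Harpaz. From \cite[\S5]{CLL24}, whose authors credit
unpublished work of Yanovski, we take the alternation of left and right Kan
extensions, the Segal and coSegal conditions, their comparison through the
norm, and the use of the factorization system on spans. In particular, the
statements (1) and (2) can be extracted from that section. The
simplification lies in their proofs.

For (2), the argument of \cite{CLL24} uses parametrized Kan extensions. It
draws on parametrized slices, cofinality, and Yoneda embeddings, and on the
description of free cocompletions by Martini and Wolf \cite{Mar21,MW21}.
None of this is needed here. We work on total categories, where the index
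category of the Kan extension can be shrunk to a single object
(Lemma~\ref{lem:cone}). This gives one extension step per truncation level
in place of two. The universal property of $B\mapsto\Qq_{/B}$, which is an
input in \cite{CLL24}, becomes a degenerate case of that step.

For (1) and for the semiadditivity of spans, \cite{CLL24} studies how norms
interact with functors (\S3.1), characterizes semiadditivity by double
Beck--Chevalley maps (\S3.5), computes these maps for spans (\S4), and then
compares the Segal maps with the norm (\S5.3). We get both statements at
once by reading off a matrix from the pullback square \eqref{eq:square}.
Double Beck--Chevalley maps do not appear, and we never need to know that
semiadditivity passes to opposite categories.

Three further devices are borrowed. The view of the norm as an identity
matrix is well known, see \cite[\S1]{Har20} and \cite[\S4.3]{CLL23}. The
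adjunction between a category and its arrow category is used in
\cite[\S8.2]{CLL24} to describe sheaves with transfers. Kan extension to a
mapping cylinder appears in Cranch's comparison of $\Fin_*$ with
$\Span(\Fin)$ \cite{Cra11}.

Among later works, \cite{CLL25} takes Theorem~\ref{thm:A} as an input.
Carmeli, Kapon, and Nissan \cite{CKN26} prove a variant for monoidal
$\Bb$-categories, for which they develop internal operads and internal
$2$-categories.

\section{Recollections on parametrized categories}

This section fixes notation and lists the facts about fibrations that we
need. Throughout, $\Bb$ is a topos. Categories may be large, and presheaves
on $\Bb$ are formed in a larger universe.

\subsection{Parametrized colimits}
A \emph{$\Bb$-category} is a limit-preserving functor
$\Cc\colon\Bb^\op\to\Cat$, and we write $f^*=\Cc(f)$. A
\emph{$\Bb$-functor} is a natural transformation. These form a category
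$\Fun_\Bb(\Cc,\Dd)$. The $\Bb$-category $\ulFun(\Cc,\Dd)$ assigns to
$B\in\Bb$ the category of $\Bb_{/B}$-functors between the restrictions of
$\Cc$ and $\Dd$ to $\Bb_{/B}$, see \cite{Mar21}.

\begin{definition}
A wide subcategory $R\subseteq\Bb$ is \emph{admissible} if it is closed
under base change, membership in it can be checked on a cover of the
target, and it contains the class $\Delta(R)$ of diagonals
$A\to A\times_BA$ of its maps $A\to B$.
\end{definition}

The graph $X\to X\times_BY$ of a map over $B$ is a base change of the
diagonal of $Y\to B$. Factoring maps through their graphs shows that
$R_{/B}$ is a full subcategory of $\Bb_{/B}$, closed under finite limits.

\begin{definition}
A $\Bb$-category $\Dd$ is \emph{$R$-cocomplete} if $q^*$ has a left adjoint
$q_!$ for all $q\in R$, and for each pullback square
\begin{equation}\label{eq:pullback}
\begin{tikzcd}
A'\rar{g}\dar[swap]{q'}&A\dar{q}\\
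B'\rar[swap]{f}&B
\end{tikzcd}
\end{equation}
the map $\BC_!\colon q'_!g^*\to f^*q_!$ adjoint to $g^*\eta$ is invertible.
Here $\eta\colon\id\to q^*q_!$ is the unit. A $\Bb$-functor $F$ between such
$\Bb$-categories is \emph{$R$-cocontinuous} if the canonical maps
$q_!F\to Fq_!$ are invertible. Imposing this condition over each $\Bb_{/B}$
defines a full subcategory $\ulFun^{R\text{-}\amalg}\subseteq\ulFun$.

The dual notions are called \emph{$R$-complete} and \emph{$R$-continuous}.
For them we use the notation $q_*$, $\varepsilon\colon q^*q_*\to\id$,
$\BC_*\colon f^*q_*\to q'_*g^*$, and $\ulFun^{R\text{-}\times}$.
\end{definition}

\subsection{Relative colimits}\label{subsec:relative}
Let $p\colon\Ee\to\Bb$ be the cartesian unstraightening of an
$R$-cocomplete $\Bb$-category $\Dd$. Unstraightening identifies
$\Fun_\Bb(\Cc,\Dd)$ with the full subcategory of functors over $\Bb$ that
preserve cartesian morphisms. A morphism $X\to Y$ of $\Ee$ over $q\in R$ is
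cocartesian if and only if the induced map $q_!X\to Y$ is invertible. The
invertibility of $\BC_!$ thus means:
\begin{itemize}
\item[(BC)] If a square in $\Ee$ over \eqref{eq:pullback} has cocartesian
vertical maps and a cartesian top map, then its bottom map is cartesian.
\end{itemize}

Given a diagram $K\to\Ee$ and a cone $K^\triangleright\to\Bb$ on its image,
a \emph{$p$-colimit} is a universal lift of this cone
\cite[Definition~4.3.1.1]{HTT}. A functor $H\colon\Mm\to\Ee$ is
\emph{$p$-left Kan extended} from a full subcategory $\Mm_0$ if it exhibits
each $H(m)$ as a $p$-colimit of $(\Mm_0)_{/m}\to\Ee$. This condition is
automatic for $m\in\Mm_0$. We use three standard facts.
\begin{itemize}
\item[(R1)] A $p$-colimit of a one-object diagram is a cocartesian morphism
\cite[4.3.1.4]{HTT}.
\item[(R2)] Let $K'\subseteq K$ be a full subcategory. Suppose that it is
cofinal, or that the diagram is $p$-left Kan extended from it. Then lifts of
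the cone correspond to lifts of its restriction to $K'$, and $p$-colimits
correspond to $p$-colimits \cite[4.1.1.8, 4.3.1.7, 4.3.2.7]{HTT}.
\item[(R3)] Let $\Mm$ be a category over $\Bb$. Restriction is an
equivalence from the category of functors $\Mm\to\Ee$ over $\Bb$ that are
$p$-left Kan extended from $\Mm_0$ to the category of functors
$\Mm_0\to\Ee$ over $\Bb$ for which the required $p$-colimits exist
\cite[4.3.2.15]{HTT}.
\end{itemize}

\section{Parametrized semiadditivity and matrices}

We recall the definition of semiadditivity from \cite[\S3]{CLL24} and
rewrite the norm as a matrix.

\subsection{Locally inductible subcategories}

\begin{definition}
An admissible subcategory $\Qq\subseteq\Bb$ is \emph{locally inductible} if
each of its maps becomes truncated over every member of some cover of its
target.
\end{definition}

We fix such a $\Qq$ from now on. For $n\ge-2$ let $\Qq_n\subseteq\Qq$ consist
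of the $n$-truncated maps, and put $\Qq_{-3}=\Qq_{-2}$. These subcategories
are admissible, and $\Delta(\Qq_n)\subseteq\Qq_{n-1}$. Maps that are not
truncated will be handled by the following lemma.

\begin{lemma}\label{lem:loci}
Let $q_1,\dots,q_k$ be maps in $\Qq$ with target $B$. There is an increasing
sequence of subobjects $B_n\subseteq B$ with colimit $B$ such that a map
$f\colon B'\to B$ factors through $B_n$ if and only if all $f^*q_i$ are
$n$-truncated.
\end{lemma}

\begin{proof}
Let $B_n$ be the union of all subobjects over which the $q_i$ are
$n$-truncated. Being $n$-truncated is local on the target. So the $q_i$ are
$n$-truncated over $B_n$, and if all $f^*q_i$ are $n$-truncated then $B_n$
contains the image of $f$. The map $\colim_nB_n\to B$ is a monomorphism
because filtered colimits are left exact. It is an effective epimorphism
because the $q_i$ are locally truncated.
\end{proof}

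\subsection{The norm}
For $q\colon A\to B$ we write $\Delta\colon A\to A\times_BA$ for the
diagonal and $\pr_1,\pr_2$ for the projections. We suppress the canonical
equivalences $\Delta^*\pr_j^*\simeq\id$ and $\pr_1^*q^*\simeq\pr_2^*q^*$.

\begin{definition}[{\cite[Construction~4.1.8]{HL13}, \cite[\S3]{CLL24}}]
Let $\Dd$ be $\Qq$-cocomplete. One defines by induction when $\Dd$ is
\emph{$\Qq_n$-semiadditive}. In that case each $q\in\Qq_n$ comes with an
adjunction $q^*\dashv q_!$, with counit $\Nmadj_q$ and unit $\mu_q$.

For $n=-2$ there is no condition, and $\Nmadj_q=\eta^{-1}$. For $n\ge-1$ one
asks that $\Dd$ be $\Qq_{n-1}$-semiadditive, and that for all $q\in\Qq_n$
the composite
\[
\Nmadj_q\colon q^*q_!\xrightarrow{\BC_!^{-1}}\pr_{1!}\pr_2^*
\xrightarrow{\;\mu_\Delta\;}\pr_{1!}\Delta_!\Delta^*\pr_2^*\simeq\id
\]
be the counit of an adjunction. Finally, $\Dd$ is
\emph{$\Qq$-semiadditive} if it is $\Qq_n$-semiadditive for all $n$.
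\end{definition}

Suppose that $\Dd$ is $\Qq_{n-1}$-semiadditive, that $q\in\Qq_n$, and that
$q_*$ exists. The \emph{norm} $\Nm_q\colon q_!\to q_*$ is the map adjoint to
$\Nmadj_q$. It is invertible if and only if $\Nmadj_q$ is a counit. For
$n=-2$ it is characterized by
\begin{equation}\label{eq:base}
\varepsilon\circ q^*\Nm_q\circ\eta\simeq\id.
\end{equation}
To characterize it for $n\ge-1$, let $X\in\Dd(A)$, and define the
\emph{matrix} of a map $\varphi\colon q_!X\to q_*X$ as the composite
\[
\pr_2^*X\xrightarrow{\pr_2^*\eta}\pr_2^*q^*q_!X=\pr_1^*q^*q_!X
\xrightarrow{\pr_1^*q^*\varphi}\pr_1^*q^*q_*X
\xrightarrow{\pr_1^*\varepsilon}\pr_1^*X.
\]

\begin{lemma}\label{lem:matrix}
A map $q_!X\to q_*X$ is determined up to homotopy by its matrix. The matrix
of $\Nm_q$ is
\[
\pr_2^*X\xrightarrow{\;u\;}\Delta_*X\xrightarrow{\Nm_\Delta^{-1}}\Delta_!X
\xrightarrow{\;v\;}\pr_1^*X,
\]
where $u$ and $v$ are adjoint to the identity of $X$.
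\end{lemma}

\begin{proof}
By the definition of $\BC_!$, passing to the matrix is the composite
equivalence
\begin{align*}
\Hom(q_!X,q_*X)&\simeq\Hom(q^*q_!X,X)\\
&\simeq\Hom(\pr_{1!}\pr_2^*X,X)\simeq\Hom(\pr_2^*X,\pr_1^*X).
\end{align*}
It sends $\Nm_q$ to $v\circ\mu_\Delta$, since $v$ is adjoint to
$\pr_{1!}\Delta_!X\simeq X$. The adjunction $\Delta^*\dashv\Delta_!$ is
transported from $\Delta^*\dashv\Delta_*$ along $\Nm_\Delta$, so its unit
$\mu_\Delta$ at $\pr_2^*X$ is $\Nm_\Delta^{-1}\circ u$.
\end{proof}

\begin{lemma}\label{lem:complete}
A $\Qq$-semiadditive $\Bb$-category $\Dd$ is $\Qq$-complete.
\end{lemma}

\begin{proof}
First let $q\in\Qq_n$, so that $q_*$ exists, and consider a pullback
\eqref{eq:pullback}. We show by induction on $n$ that on every object
\[
\BC_*\circ f^*\Nm_q\circ\BC_!\simeq\Nm_{q'}.
\]
This forces $\BC_*$ to be invertible. Recall that $\BC_!$ and $\BC_*$ are
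adjoint to $g^*\eta$ and $g^*\varepsilon$. For $n=-2$ the claim therefore
follows from \eqref{eq:base}. For $n\ge-1$ it follows that the left side has
matrix $h^*(v\circ\Nm_\Delta^{-1}\circ u)$, where
$h\colon A'\times_{B'}A'\to A\times_BA$. The diagonal $\Delta'$ of $q'$ is
the base change of $\Delta$ along $h$, and the corresponding maps for $q'$
are $u'=\BC_*\circ h^*u$ and $v'=h^*v\circ\BC_!$. By the inductive
hypothesis for $\Delta$, our matrix equals
$v'\circ\Nm_{\Delta'}^{-1}\circ u'$, as required.

For general $q$, take $B_n$ as in Lemma~\ref{lem:loci}. Then $q^*$ is the
limit of the functors $\Dd(B_n)\to\Dd(A\times_BB_n)$, whose right adjoints
commute with the transition functors. Hence $q_*$ exists and commutes with
restriction to each $B_n$ \cite[Corollary~4.7.4.18]{HA}. The same holds for
$q'$ and the subobjects $B'\times_BB_n$. So $\BC_*$ restricts over
$B'\times_BB_n$ to the Beck--Chevalley map of a truncated map. These
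restrictions are jointly conservative, so $\BC_*$ is invertible.
\end{proof}

\section{Norms in parametrized span categories}

In this section we compare the Segal and coSegal conditions. Applied to the
identity functor, the comparison will show that $\ulSpan(\Qq)$ is
semiadditive.

\subsection{Span categories}
We use Barwick's span categories \cite{Bar17} as presented in
\cite[\S2]{HHLN23}.

\begin{construction}
Let $R_1,R_2\subseteq R$ be admissible. For $B\in\Bb$, let
$\ulSpan(R,R_1,R_2)(B)$ be the category of spans $X\leftarrow C\to Y$ in
$R_{/B}$ with left leg in $R_1$ and right leg in $R_2$. Composition and
restriction are given by pullback. This defines a $\Bb$-category, as $\Span$
preserves limits \cite[Theorem~2.18]{HHLN23}. We abbreviate
$\ulSpan(R)=\ulSpan(R,R,R)$.

Reversing spans identifies the opposite of $\ulSpan(R,R_1,R_2)$ with
$\ulSpan(R,R_2,R_1)$ \cite[Lemma~2.14]{HHLN23}. We view a map $g$ as the
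\emph{forward} span with right leg $g$ and identity left leg, and we write
$g^\dagger$ for the reversed, \emph{backward} span. In each category
$\ulSpan(R,R_1,R_2)(B)$, the backward and forward spans are the left and
right class of a factorization system \cite[Proposition~4.9]{HHLN23}.
\end{construction}

Given $q\colon A\to B$ in $R$ and $X\in R_{/A}$, we write $q_!X$ for $X$
viewed over $B$. Let
\[
i_q\colon X\to A\times_BX=q^*q_!X
\]
be the graph of the structure map. It is a base change of the diagonal of
$q$.

\begin{lemma}\label{lem:span-colimits}
The $\Bb$-category $\ulSpan(R)$ is $R$-cocomplete and $R$-complete. Both
adjoints of $q^*$ send $X$ to $q_!X$, with $\eta=i_q$ and
$\varepsilon=i_q^\dagger$.
\end{lemma}

\begin{proof}
The space of spans from $q_!X$ to $Y$ is the core of $R_{/X\times_BY}$.
Applying $q^*$ and precomposing with $i_q$ amounts to pulling back along
\[
X\times_Aq^*Y\to q^*q_!X\times_Aq^*Y\to X\times_BY.
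\]
This composite is an equivalence, so $i_q$ is a unit. The maps $\BC_!$ are
invertible because the formation of $q_!X$ and $i_q$ commutes with base
change. The rest follows by reversing spans.
\end{proof}

\subsection{Segal and coSegal functors}

\begin{definition}[{cf.~\cite[\S5]{CLL24}}]
Let $F\colon\ulSpan(R,R_1,R_2)\to\Dd$ be a $\Bb$-functor, let
$q\colon A\to B$ lie in $R$, and let $X\in R_{/A}$.
\begin{enumerate}
\item If $\Delta(R)\subseteq R_2$ and $\Dd$ is $R$-cocomplete, then $F(i_q)$
is adjoint to a map $\alpha_q\colon q_!F(X)\to F(q_!X)$. We call $F$
\emph{coSegal} if all these maps are invertible.
\item If $\Delta(R)\subseteq R_1$ and $\Dd$ is $R$-complete, then
$F(i_q^\dagger)$ is adjoint to a map $\beta_q\colon F(q_!X)\to q_*F(X)$. We
call $F$ \emph{Segal} if all these maps are invertible.
\end{enumerate}
The resulting full subcategories of $\Fun_\Bb$ are denoted by $\Fun_\coSeg$
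and $\Fun_\Seg$.
\end{definition}

By Lemma~\ref{lem:span-colimits}, a functor on $\ulSpan(R)$ is coSegal
exactly if it is $R$-cocontinuous, and Segal exactly if it is
$R$-continuous.

\begin{proposition}\label{prop:norm}
Assume $R\subseteq\Qq$ and $\Delta(R)\subseteq R_1\cap R_2$. Let $\Dd$ be
$\Qq$-complete, $\Qq$-cocomplete, and $\Qq_{n-1}$-semiadditive, and let
$F\colon\ulSpan(R,R_1,R_2)\to\Dd$ be Segal or coSegal. Then for every
$n$-truncated $q\colon A\to B$ in $R$ and every $X\in R_{/A}$, the composite
\[
q_!F(X)\xrightarrow{\;\alpha_q\;}F(q_!X)\xrightarrow{\;\beta_q\;}q_*F(X)
\]
is homotopic to $\Nm_q$.
\end{proposition}

\begin{proof}
We induct on $n$. For $n=-2$ the map $i_q$ is invertible with inverse
$i_q^\dagger$, so $\beta_q\alpha_q$ satisfies \eqref{eq:base}.

Let $n\ge-1$. By induction $\beta_\Delta\alpha_\Delta\simeq\Nm_\Delta$, which
is invertible. One of the two factors is invertible by assumption on $F$, so
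both are.

Write $x\colon X\to A$ for the structure map and $\times$ for the product
over $B$. Consider the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=huge]
X\arrow[r,"{v_1=(1,x)}"]\arrow[d,"{v_2=(x,1)}"']
  &X\times A\arrow[d,"{(x,1)\times1}"]\\
A\times X\arrow[r,"{1\times(1,x)}"']&A\times X\times A.
\end{tikzcd}
\end{equation}
It is a pullback: pasting it with the pullback square that forgets the last
factor $A$ turns both horizontal maps into identities. We view it over
$A\times A$ by the outer projections. Then the two maps into the lower right
corner are $\pr_1^*i_q$ and $\pr_2^*i_q$, and
$v_j\colon\Delta_!X\to\pr_j^*X$ satisfies
$\Delta^*v_j\circ i_\Delta\simeq\id$. All four maps are base changes of
$\Delta$, so they and their reverses lie in the source of $F$.

Let $u,v$ be the maps of Lemma~\ref{lem:matrix} for the object $F(X)$. The
relations $\Delta^*v_j\circ i_\Delta\simeq\id$ show that
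$F(v_1)\circ\alpha_\Delta$ and $\beta_\Delta\circ F(v_2^\dagger)$ are adjoint
to the identity, so they are $v$ and $u$. By the definition of $\alpha_q$ and
$\beta_q$, the matrix of $\beta_q\alpha_q$ is
\begin{align*}
F(\pr_1^*i_q^\dagger\circ\pr_2^*i_q)\simeq F(v_1)\circ F(v_2^\dagger)
&\simeq v\circ\alpha_\Delta^{-1}\circ\beta_\Delta^{-1}\circ u\\
&\simeq v\circ\Nm_\Delta^{-1}\circ u,
\end{align*}
where the first step composes two spans using \eqref{eq:square}. We conclude
by Lemma~\ref{lem:matrix}.
\end{proof}

\begin{corollary}\label{cor:span-semiadd}
The $\Bb$-category $\ulSpan(\Qq)$ is $\Qq$-semiadditive.
\end{corollary}

\begin{proof}
Suppose inductively that it is $\Qq_{n-1}$-semiadditive. Its identity functor
is both Segal and coSegal, so the proposition writes $\Nm_q$ for $q\in\Qq_n$
as a composite of two equivalences.
\end{proof}

\begin{corollary}\label{cor:segal-cosegal}
Let $\Dd$ be $\Qq$-semiadditive and let
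$\Qq_{n-1}\subseteq R_1,R_2\subseteq\Qq_n$. Then a $\Bb$-functor
$\ulSpan(\Qq_n,R_1,R_2)\to\Dd$ is Segal exactly if it is coSegal.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:complete} the proposition applies under either hypothesis.
Now use two-out-of-three.
\end{proof}

\section{Proof of the universal property}

It remains to prove the second half of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $\Dd$ be $\Qq$-semiadditive. Then the full subcategories
$\ulFun^{\Qq\text{-}\times}$ and $\ulFun^{\Qq\text{-}\amalg}$ of
$\ulFun(\ulSpan(\Qq),\Dd)$ coincide, and evaluation at $\pt$ is an
equivalence from this subcategory to $\Dd$.
\end{theorem}

We establish the extension step in Section~\ref{subsec:extension} and
iterate it in Section~\ref{subsec:induction}.

\subsection{Extending coSegal functors}\label{subsec:extension}
This step involves neither truncatedness nor semiadditivity.

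\begin{proposition}\label{prop:extension}
Let $P\subseteq Q\subseteq R$ be admissible subcategories with
$\Delta(Q)\subseteq P$. If $\Dd$ is $R$-cocomplete, then restriction is an
equivalence
\[
\Fun_\coSeg(\ulSpan(R,Q,R),\Dd)\iso\Fun_\coSeg(\ulSpan(Q,Q,P),\Dd).
\]
If $\Dd$ is $R$-complete, then restriction is an equivalence
\[
\Fun_\Seg(\ulSpan(R,R,Q),\Dd)\iso\Fun_\Seg(\ulSpan(Q,P,Q),\Dd).
\]
\end{proposition}

The second statement is the first one for $\Dd^\op$. To prove the first, we
pass to total categories.

\begin{construction}
Let $\Xx\subseteq\Yy$ be the cartesian unstraightenings of
$\ulSpan(Q,Q,P)\subseteq\ulSpan(R,Q,R)$, and let $p\colon\Ee\to\Bb$ be that
of $\Dd$. The objects of $\Yy$ are the maps in $R$. A morphism from
$y\colon C\to D$ to $x\colon A\to B$ consists of a map $D\to B$ and a span
\[
C\xleftarrow{\;l\;}C'\xrightarrow{\;r\;}D\times_BA
\]
in $R_{/D}$ with $l\in Q$. It lies in $\Xx$ if and only if $x,y\in Q$ and
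$r\in P$.

We call such a morphism \emph{forward} if $l$ is invertible. The forward
morphisms make up the unstraightening of $B\mapsto R_{/B}$, which is the full
subcategory of the arrow category $\Ar(\Bb)$ spanned by $R$. So forward
morphisms are commutative squares, and the cartesian morphisms are the
pullback squares.

Forward morphisms $\id_E\to x$ correspond to maps $E\to A$. We write
$c_x\colon\id_A\to x$ for the one corresponding to the identity. The right
leg of $\id_E\to x$ is the graph $E\to E\times_BA$. The hypothesis
$\Delta(Q)\subseteq P$ therefore gives:
\begin{equation}\label{eq:points}
\text{if $x\in Q$, then every forward morphism $\id_E\to x$ lies in $\Xx$.}
\end{equation}
We call a functor over $\Bb$ from $\Xx$ or $\Yy$ to $\Ee$ \emph{special} if
it sends $c_x$ to a cocartesian morphism for every object $x$ of its source.
\end{construction}

\begin{lemma}\label{lem:special}
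For either span category, unstraightening identifies the coSegal functors
with those special functors that send all squares $\id_{A'}\to\id_A$ to
cartesian morphisms.
\end{lemma}

\begin{proof}
A pullback square $x'\to x$ fits into a commutative square
\[
\begin{tikzcd}
\id_{A'}\rar\dar[swap]{c_{x'}}&\id_A\dar{c_x}\\
x'\rar&x
\end{tikzcd}
\]
lying over a pullback in $\Bb$. By (BC), a special functor as in the
statement thus preserves all cartesian morphisms, so it comes from a
$\Bb$-functor.

A $\Bb$-functor is coSegal if and only if its unstraightening sends all
squares $(\id,q)\colon x\to qx$ to cocartesian morphisms. The $c_x$ are among
these squares. Conversely $c_{qx}=(\id,q)\circ c_x$, so by cancellation of
cocartesian morphisms it suffices to test the $c_x$.
\end{proof}

The next lemma is the central point of the argument.

\begin{lemma}\label{lem:cone}
Let $G\colon\Xx\to\Ee$ be special, let $x\colon A\to B$ be an object of
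$\Yy$, and put $K=\Xx\times_\Yy\Yy_{/x}$. Then $K\to\Xx\to\Ee$ has a
$p$-colimit over the evident cone with vertex $B$. A lift of this cone is a
$p$-colimit if and only if its leg at $c_x\in K$ is cocartesian.
\end{lemma}

\begin{proof}
Consider the full subcategories
\[
\{c_x\}\subseteq K_0\subseteq K_1\subseteq K,
\]
where $K_1$ consists of the forward morphisms $y\to x$, and $K_0$ of those
among them with source of the form $\id_E$. We show that (R2) applies to each
inclusion. The lemma then follows from (R1), since $x$ has cocartesian lifts.

Postcomposing with a forward morphism does not change left legs, so all
morphisms of $K_1$ are forward. By \eqref{eq:points} we get
$K_0\simeq\Bb_{/A}$, with terminal object $c_x$. Thus the first inclusion is
cofinal.

In the same way, the slice of $K_0$ over an object $y\to x$ of $K_1$ has the
terminal object $c_y$. Since $G(c_y)$ is cocartesian, the diagram on $K_1$ is
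$p$-left Kan extended from $K_0$.

Finally we show that $K_1\subseteq K$ has a left adjoint, and hence is
cofinal. Let $y\to x$ be an object of $K$, lying over $D\to B$ and with left
leg $l$. It factors as $l^\dagger\colon y\to yl$ followed by a forward
morphism $yl\to x$, and $l^\dagger$ lies in $\Xx$ because $y,l\in Q$. For
$z\to x$ in $K_1$, the map
\[
-\circ l^\dagger\colon\Hom_{\Yy_{/x}}(yl,z)\to\Hom_{\Yy_{/x}}(y,z)
\]
is an equivalence. Indeed, we may fix the underlying map in $\Bb_{/B}$ and
pull $z\to x$ back to $D$. The claim then becomes the orthogonality of
backward and forward spans in $\ulSpan(R,Q,R)(D)$. Precomposing with
$l^\dagger$ does not change right legs, so this equivalence preserves and
reflects membership in $\Xx$. It therefore restricts to
$\Hom_K(yl,z)\simeq\Hom_K(y,z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
The squares $\id_{A'}\to\id_A$ lie in $\Xx$. By Lemma~\ref{lem:special} it is
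thus enough to show that restriction is an equivalence from special functors
on $\Yy$ to special functors on $\Xx$.

As $\Xx$ is not full in $\Yy$, we use the mapping cylinder
$\Mm\subseteq\Yy\times[1]$. It has fiber $\Xx$ over $0$ and fiber $\Yy$ over
$1$, and $\Hom_\Mm((y,0),(x,1))=\Hom_\Yy(y,x)$. The projection $\Mm\to\Yy$ is
left adjoint to the inclusion of the fiber over $1$, so it is the
localization at the units $\theta_y\colon(y,0)\to(y,1)$.

Let $H\colon\Mm\to\Ee$ be a functor over $\Bb$ whose restriction to $\Xx$ is
special. By Lemma~\ref{lem:cone}, $H$ is $p$-left Kan extended from $\Xx$ if
and only if for every $x\in\Yy$ it sends the composite
\begin{equation}\label{eq:leg}
(\id_A,0)\xrightarrow{\;\theta\;}(\id_A,1)\xrightarrow{\;c_x\;}(x,1)
\end{equation}
to a cocartesian morphism. For $x\in\Xx$ this composite is also
$\theta_x\circ c_x$. The condition then makes $H(\theta_x)$ cocartesian over
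an identity, that is, invertible. Looking at \eqref{eq:leg} again, we see
that $H$ is $p$-left Kan extended from $\Xx$ if and only if it inverts all
$\theta_y$ and is special on $\Yy$.

So precomposition with $\Mm\to\Yy$ identifies the special functors on $\Yy$
with the $p$-left Kan extensions of special functors on $\Xx$. The required
$p$-colimits always exist by Lemma~\ref{lem:cone}, and (R3) finishes the
proof.
\end{proof}

\subsection{The induction}\label{subsec:induction}
For $n\ge-2$ we put
\[
\Tt_n=\begin{cases}
\ulSpan(\Qq_n,\Qq_{n-1},\Qq_n)&\text{if $n$ is even,}\\
\ulSpan(\Qq_n,\Qq_n,\Qq_{n-1})&\text{if $n$ is odd.}
\end{cases}
\]
This is an increasing chain of subcategories of $\ulSpan(\Qq)$, starting from
the terminal $\Bb$-category $\Tt_{-2}=\{\pt\}$. If $\Qq=\Qq_m$, it reaches
$\ulSpan(\Qq)$ at $n=m+1$. In general it does so locally, which is enough.

\begin{lemma}\label{lem:limit}
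For any $\Bb$-category $\Dd$, restriction is an equivalence
\[
\Fun_\Bb(\ulSpan(\Qq),\Dd)\iso\lim\nolimits_n\Fun_\Bb(\Tt_n,\Dd).
\]
If $\Dd$ is $\Qq$-cocomplete, a functor on $\ulSpan(\Qq)$ is coSegal if and
only if all its restrictions to the $\Tt_n$ are. The dual statement holds
for Segal functors.
\end{lemma}

\begin{proof}
Let $\Tt=\bigcup_n\Tt_n$, formed in presheaves of categories, and write $N_k$
for the presheaf of spaces of $k$-simplices. A $k$-simplex $\sigma$ of
$\Span(\Qq_{/B})$ is a finite diagram in $\Qq_{/B}$. Apply
Lemma~\ref{lem:loci} to the objects of this diagram. Then $f^*\sigma$ lies in
$\Tt$ if and only if $f$ factors through some $B_n$. In other words, the
pullback of $j_k\colon N_k\Tt\to N_k\ulSpan(\Qq)$ along $\sigma$ is
\[
\colim_n\Hom_\Bb(-,B_n)\to\Hom_\Bb(-,B).
\]
As $B=\colim_nB_n$, this map is inverted by $\Hom(-,N_l\Dd)$ for every $l$.
By universality of colimits, $j_k$ is a colimit of such maps, so it is
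inverted too. Viewing categories as complete Segal spaces, we obtain
\[
\Hom(\ulSpan(\Qq),\Dd)\simeq\Hom(\Tt,\Dd)\simeq
\lim\nolimits_n\Hom(\Tt_n,\Dd).
\]
The first claim follows by applying this to all $\Fun([m],\Dd(-))$.

For the second claim, let $q\colon A\to B$ lie in $\Qq$ and let
$X\in\Qq_{/A}$. Apply Lemma~\ref{lem:loci} to $q$ and $X\to B$. Up to
$\BC_!$, the restriction of $\alpha_q$ to $B_n$ is one of the maps $\alpha$
for $\Tt_n$. These restrictions are jointly conservative. The same argument
applies to $\beta_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses and constructions are compatible with replacing $\Bb$ by a
slice $\Bb_{/B}$ and $\Qq$ by its preimage. So it suffices to treat global
sections.

By Lemma~\ref{lem:complete}, $\Dd$ is $\Qq$-complete. By
Corollary~\ref{cor:segal-cosegal} we may define
\[
\Ff_n\coloneqq\Fun_\coSeg(\Tt_n,\Dd)=\Fun_\Seg(\Tt_n,\Dd).
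\]
Lemma~\ref{lem:limit} now shows that the $\Qq$-cocontinuous and the
$\Qq$-continuous functors $\ulSpan(\Qq)\to\Dd$ form the same category, namely
$\lim_n\Ff_n$.

For $n\ge-1$, apply Proposition~\ref{prop:extension} to
$\Qq_{n-2}\subseteq\Qq_{n-1}\subseteq\Qq_n$, using its first statement for
even $n$ and its second for odd $n$. It says that $\Ff_n\to\Ff_{n-1}$ is an
equivalence. Hence so is $\lim_n\Ff_n\to\Ff_{-2}=\Dd(1)$, and this map is
evaluation at $\pt$.
\end{proof}

We close with the mapping property in the presence of additional colimits,
which is the form used in \cite{CLL25}.

\begin{corollary}
Let $R\supseteq\Qq$ be admissible. Then $\ulSpan(R,\Qq,R)$ is $R$-cocomplete,
and for $\Qq$-semiadditive and $R$-cocomplete $\Dd$, evaluation at $\pt$ is
an equivalence
\[
\ulFun^{R\text{-}\amalg}(\ulSpan(R,\Qq,R),\Dd)\iso\Dd.
\]
\end{corollary}

\begin{proof}
The equivalence of mapping spaces in the proof of
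Lemma~\ref{lem:span-colimits} does not change left legs. Hence
$\ulSpan(R,\Qq,R)$ is $R$-cocomplete with units $i_q$, and the coSegal
functors on it are the $R$-cocontinuous ones. Now apply
Proposition~\ref{prop:extension} with $P=Q=\Qq$ over each slice of $\Bb$,
followed by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{HHLN23}

\bibitem[Bar17]{Bar17}
C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic
$K$-theory (I)}, Adv. Math. \textbf{304} (2017), 646--727.

\bibitem[CKN26]{CKN26}
S.~Carmeli, G.~Kapon, and N.~Nissan, \emph{Six functor formalisms via
internal higher algebra}, arXiv:2609.37520 (2026).

\bibitem[CLL23]{CLL23}
B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized stability and the
universal property of global spectra}, arXiv:2301.08240 (2023).

\bibitem[CLL24]{CLL24}
B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized (higher)
semiadditivity and the universality of spans}, arXiv:2403.07676 (2024).
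Section numbers refer to the revised version.

\bibitem[CLL25]{CLL25}
B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Universality of span
$2$-categories and the construction of $6$-functor formalisms},
arXiv:2505.19192 (2025).

\bibitem[Cra11]{Cra11}
J.~Cranch, \emph{Algebraic theories, span diagrams and commutative monoids
in homotopy theory}, arXiv:1109.1598 (2011).

\bibitem[Har20]{Har20}
Y.~Harpaz, \emph{Ambidexterity and the universality of finite spans}, Proc.
London Math. Soc. (3) \textbf{121} (2020), 1121--1170.

\bibitem[HHLN23]{HHLN23}
R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten, \emph{Two-variable
fibrations, factorisation systems and $\infty$-categories of spans}, Forum
Math. Sigma \textbf{11} (2023), arXiv:2011.11042.

\bibitem[HL13]{HL13}
M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy
theory}, preprint (2013).

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies
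\textbf{170}, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, manuscript (2017).

\bibitem[Mar21]{Mar21}
L.~Martini, \emph{Yoneda's lemma for internal higher categories},
arXiv:2103.17141 (2021).

\bibitem[MW21]{MW21}
L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher
category theory}, arXiv:2111.14495 (2021).

\bibitem[Nar16]{Nar16}
D.~Nardin, \emph{Parametrized higher category theory and higher algebra:
Expos\'e IV -- Stability with respect to an orbital $\infty$-category},
arXiv:1608.07704 (2016).

\end{thebibliography}

\end{document}
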